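\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Magnitude homology of geodesic spaces with branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N35, 51F99, 53C22}
\keywords{Magnitude homology, geodesic space, order complex, $4$-cut.}

\begin{document}

\begin{abstract}
Gomi determined the magnitude homology of geodesic spaces under a non-branching assumption. We extend his theorem to a statement about all geodesic spaces. The branching of a space is measured by a connectivity $\kappa\in\{0,1,\ldots,\infty\}$, and in degrees at most $2\kappa+3$ the magnitude homology is a direct sum of homology groups of joins of interval complexes. This range is optimal for every finite $\kappa$. Besides the non-branching spaces, the case $\kappa=\infty$ includes convex subsets of arbitrary normed spaces, injective metric spaces, Hilbert geometries, and the unitary groups with the length metric of the operator norm. We also determine the fourth magnitude homology of every geodesic space. It can be non-trivial even when all the interval complexes are contractible.
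\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Leinster's \textit{magnitude} \cite{L} is a numerical invariant of metric spaces. It was refined to a homology theory by Hepworth and Willerton \cite{HW} for graphs, and by Leinster and Shulman \cite{LS} in general. The \textit{magnitude homology} of a metric space $(X,d)$ is graded by a degree $n$ and a length $\ell$, and splits according to endpoints as $H^\ell_n(X)=\bigoplus_{a,b\in X}H^\ell_n(a,b)$. The part of length $0$ is just $\Z[X]$ in degree $0$, so we assume $\ell>0$ throughout. This paper asks how far these groups are determined by the geodesics of $X$.

\medskip

We first recall the known descriptions. Write $a<x<b$ if $a\ne x\ne b$ and $d(a,x)+d(x,b)=d(a,b)$. Such points $x$ form a poset $A(a,b)$, which we identify with its order complex. A \textit{frame} from $a$ to $b$ is a sequence $\varphi=\langle\varphi_0,\ldots,\varphi_q\rangle$ with $\varphi_0=a$ and $\varphi_q=b$, in which neighbours are distinct and no point is between its two neighbours. Its length is $\sum_id(\varphi_{i-1},\varphi_i)$. Consider the formula
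\begin{equation}\label{eq:formula}
H^\ell_n(a,b)\cong\bigoplus_{\varphi}\rH_{n-q-1}\big(A(\varphi_0,\varphi_1)*\cdots*A(\varphi_{q-1},\varphi_q)\big),
\end{equation}
where $\varphi$ runs over the frames of length $\ell$ from $a$ to $b$, with any $q\ge1$, and $*$ is the join.

Kaneta and Yoshinaga \cite[Theorems 3.12 and 4.4]{KY} proved \eqref{eq:formula} for $\ell$ below the infimum of the lengths of the \textit{$4$-cuts} of $X$ (see \S\ref{subsec:mh}). Jubin \cite{J} independently found a related decomposition for spaces without $4$-cuts. Even the circle has $4$-cuts, however. Gomi \cite{G} overcame them for geodesic spaces satisfying the following \textit{non-branching assumption}: two geodesics with the same endpoints are equal as soon as they meet at an interior point. His main theorem \cite[Theorem 1.3]{G} amounts to \eqref{eq:formula} for all $n$ and $\ell$ under this assumption. For general geodesic spaces he treated the degrees $n\le3$, and he left open how far the main theorem extends.

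Among later results, Asao \cite{A} studied spaces with an upper curvature bound, and Bottinelli and Kaiser \cite{BK} proved a vanishing theorem for Menger convex median spaces. Asao and Wakatsuki \cite{AW} determined the magnitude homology of the metric spaces in which every $A(a,b)$ is totally ordered; the geodesic ones among these are uniquely geodesic.

\medskip

We replace the non-branching assumption by a number which is defined for every geodesic space. Call a pair $(a,x)$ \textit{extendable} if $a<x<y$ for some $y$. For $r>0$, put
$$
A_r(a,x)=\{v\in A(a,x)\mid d(a,v)<r\}.
$$
This complex records the ways in which a geodesic from $a$ to $x$ can start. Let $\kappa(X)\ge 0$ be the least $k$ such that $\rH_k(A_r(a,x))\ne0$ for some extendable pair and some $r$, and let $\kappa(X)=\infty$ if there is no such $k$. Our main result (Theorem \ref{thm:geodesic}) is the following.

\begin{thm}\label{thm:main}
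Let $X$ be any geodesic space. Then \eqref{eq:formula} holds for all $a,b\in X$, all $\ell>0$ and all $n\le2\kappa(X)+3$.
\end{thm}

Under the non-branching assumption the complexes $A_r(a,x)$ in question are simplices. So $\kappa(X)=\infty$, and we recover Gomi's theorem (Corollary \ref{cor:gomi}). The inequality $\kappa(X)\ge0$ recovers his descriptions of the second and third homology of a geodesic space. Theorem \ref{thm:main} is deduced from a result on arbitrary metric spaces (Theorem \ref{thm:general}), which also contains the theorem of Kaneta and Yoshinaga.

One would like to remove the restriction on $n$, or at least to define $\kappa$ by the whole complexes $A(a,x)$. Neither is possible (Theorem \ref{thm:sharp}).

\begin{thm}\label{thm:main_sharp}
For every integer $k\ge0$, there is a proper geodesic space $X$ with $\kappa(X)=k$ for which \eqref{eq:formula} fails in degree $2k+4$. For $k=0$, it can be chosen so that $A(x,y)$ is contractible for all $x\ne y$.
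\end{thm}

Thus degree $4$ is the first one in which a general geodesic space needs a different description. We give one (Theorem \ref{thm:fourth}). For $\ell\le d(a,b)$ the formula \eqref{eq:formula} always holds, so let $\ell>d(a,b)$. Order the set $M=\{m\mid d(a,m)+d(m,b)=\ell\}$ by $m\prec m'$ if $a<m<m'$. Let $T_m\subset A(a,m)$ and $T'_m\subset A(b,m)$ consist of the points $x$ with $d(a,x)+d(x,b)<\ell$. If $m\prec m'$, then $T_m\subset T_{m'}$ and $T'_{m'}\subset T'_m$.

\begin{thm}\label{thm:main_fourth}
For any geodesic space and any $\ell>d(a,b)$, there is an exact sequence
\begin{equation}\label{eq:fourth}
\bigoplus_{m\prec m'}\rH_0(T_m)\otimes\rH_0(T'_{m'})\to
\bigoplus_{m\in M}\rH_0(T_m)\otimes\rH_0(T'_m)\to H^\ell_4(a,b)\to0,
\end{equation}
whose first map is the difference of the maps induced by the two inclusions.
\end{thm}

Many spaces whose geodesics branch everywhere have $\kappa=\infty$, so that Theorem \ref{thm:main} computes all of their magnitude homology. We show that it vanishes in positive degrees (Corollary \ref{cor:vanishing}) for
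\begin{itemize}
\item spaces with a conical geodesic bicombing, in particular injective metric spaces and convex subsets of arbitrary normed spaces;
\item bounded convex domains with the Hilbert metric.
\end{itemize}
The case of strictly convex norms is in \cite{J}. For an example with non-trivial homology, we treat the unitary group with the length metric of the operator norm (Corollary \ref{cor:unitary}).

\medskip

These results suggest that what simplifies magnitude homology is the contractibility of the choice of a geodesic, of which uniqueness is a special case. They also have limits. When $\kappa(X)$ is finite, we do not compute the groups in degrees above $\max\{4,2\kappa(X)+3\}$. The range in Theorem \ref{thm:main} is optimal as a function of $\kappa$, but we do not claim that it is optimal for each individual space.

\medskip

In \S\ref{sec:prelim} we fix notation and introduce the connectivities. In \S\ref{sec:description} we compare the magnitude complex with a complex built from frames, and prove Theorems \ref{thm:main} and \ref{thm:main_fourth}. Examples with $\kappa=\infty$ occupy \S\ref{sec:examples}, and Theorem \ref{thm:main_sharp} is proved in \S\ref{sec:sharp}.

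\section{Preliminary}\label{sec:prelim}

\subsection{Magnitude homology}\label{subsec:mh}

Let $(X,d)$ be a metric space. By a \textit{chain} of degree $n$ we mean a sequence $\langle x_0,\ldots,x_n\rangle$ of points with $x_{i-1}\ne x_i$ for all $i$. Its \textit{length} is $\sum_id(x_{i-1},x_i)$. The chains of degree $n$ and length $\ell$ from $a$ to $b$ form a basis of $C^\ell_n(a,b)$. The differential is
$$
\partial\langle x_0,\ldots,x_n\rangle=\sum_{i\,:\,x_{i-1}<x_i<x_{i+1}}(-1)^i\langle x_0,\ldots,\widehat{x_i},\ldots,x_n\rangle,
$$
and the homology is $H^\ell_n(a,b)$. The chains in this sum are the \textit{faces} of $\langle x_0,\ldots,x_n\rangle$. The \textit{time} of the entry $x_i$ is the length of $\langle x_0,\ldots,x_i\rangle$. Passing to a face does not change the times of the remaining entries.

A chain is \textit{straight} if its length is the distance between its endpoints. A subsequence of a straight chain is straight, and a straight chain stays straight when one of its steps is replaced by a straight chain. A \textit{corner} is a chain of degree $2$ which is not straight. A \textit{frame} is thus a chain of positive degree whose consecutive triples are all corners. A \textit{$4$-cut} \cite{LS} is a chain $\langle a,z,w,y\rangle$ which is not straight, although $a<z<w$ and $z<w<y$. The reverse of a $4$-cut is a $4$-cut.

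A chain complex is \textit{$n$-connective} if its homology vanishes in degrees less than $n$. We use two standard facts. A complex is $n$-connective if it has an exhaustive increasing filtration, starting from $0$, with $n$-connective quotients. Connectivities add under tensor products of complexes of free abelian groups.

\subsection{Simplicial complexes associated to intervals}

The order on $A(a,b)$ is given by $x\prec y$ if $a<x<y$. A poset is called $k$-connective if its augmented simplicial chain complex is. So every poset is $(-1)$-connective, and $0$-connective means non-empty. For $a\ne b$, we write
$$
G(a,b)=C^{d(a,b)}_*(a,b)
$$
for the complex of straight chains. It lies in degrees $\ge1$. Deleting $a$ and $b$ identifies it, up to sign, with the augmented chain complex of $A(a,b)$ shifted up by $2$ \cite{KY}.

The next lemma is a standard special case of Quillen's fibre lemma \cite{Qu}.

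\begin{lem}\label{lem:fibre}
Let $Q$ be a lower set in a poset $P$. Suppose that $Q_{\prec x}=\{v\in Q\mid v\prec x\}$ is $k$-connective for each $x\in P\setminus Q$. Then $P$ is $k$-connective if and only if $Q$ is.
\end{lem}

\begin{proof}
Filter the relative chain complex of $(P,Q)$ by the number $j\ge1$ of vertices outside $Q$. In the $j$th quotient, the simplices whose outside vertices are $x_1\prec\cdots\prec x_j$ span a direct summand. It is the augmented chain complex of $Q_{\prec x_1}$ shifted up by $j$. Hence $H_i(P,Q)=0$ for $i\le k$.
\end{proof}

For a corner $\langle a,z,y\rangle$, we put
$$
T(a,z;y)=\{x\in A(a,z)\mid d(a,x)+d(x,y)<d(a,z)+d(z,y)\}.
$$
This is a lower set in $A(a,z)$. It consists of the $x\in A(a,z)$ for which $\langle x,z,y\rangle$ is still a corner.

\begin{dfn}
Let $X$ be a metric space and $\ell>0$.
\begin{itemize}
\item[(a)] We let $\kappa_\ell(X)\in\{-1,0,\ldots,\infty\}$ be the largest $k$ such that $T(a,z;y)$ is $k$-connective for every $4$-cut $\langle a,z,w,y\rangle$ of length at most $\ell$.
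\item[(b)] An ordered pair $(a,z)$ of distinct points is \textit{loose} if there is a $4$-cut $\langle a,z,w,y\rangle$ of length at most $\ell$. Otherwise it is \textit{firm}.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:loose}
Let $k\le\kappa_\ell(X)$.
\begin{itemize}
\item[(a)] If $(a,z)$ is loose, then $A(a,z)$ is $k$-connective, and so is $T(a,z;y)$ for every corner $\langle a,z,y\rangle$ of length at most $\ell$.
\item[(b)] Suppose that $(a,z)$ is firm, $z<w<y$ and $d(a,z)+d(z,y)\le\ell$. Then $\langle a,z,w\rangle$ is a corner if and only if $\langle a,z,y\rangle$ is.
\end{itemize}
\end{lem}

\begin{proof}
Take a corner $\langle a,z,y\rangle$ of length at most $\ell$. For $x\in A(a,z)\setminus T(a,z;y)$, the chain $\langle a,x,z,y\rangle$ is a $4$-cut of the same length, and $T(a,z;y)_{\prec x}=T(a,x;y)$. By Lemma \ref{lem:fibre}, $T(a,z;y)$ is $k$-connective if and only if $A(a,z)$ is. For a loose pair the former holds for one $y$, which proves (a).

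In (b), if $\langle a,z,y\rangle$ is straight, then so is $\langle a,z,w\rangle$. The converse holds because $\langle a,z,w,y\rangle$ is not a $4$-cut.
\end{proof}

\subsection{Geodesic metric space}

A \textit{geodesic} from $a$ to $b$ is an isometric embedding $[0,d(a,b)]\to X$ with these endpoints, and $X$ is a \textit{geodesic space} if one exists for all $a,b$. In such a space, geodesics joining the consecutive entries of a straight chain concatenate to a geodesic. In particular every simplex of $A(a,b)$ lies on a geodesic. The complexes $A_r(a,x)$ are non-empty, so $\kappa(X)\ge0$. Note also that $A_r(a,x)=A(a,x)$ for $r\ge d(a,x)$.

\begin{lem}\label{lem:kappa}
In a geodesic space, $T(a,z;y)$ is non-empty for every corner. Moreover $\kappa(X)\le\kappa_\ell(X)$ for all $\ell$.
\end{lem}

\begin{proof}
Since $d(a,x)+d(x,y)\le2d(a,x)+d(a,y)$, the poset $T(a,z;y)$ contains $A_r(a,z)$ as a lower set when $r$ is small. (This continuity argument also underlies the vanishing results in \cite{LS,J,G}.) Now let $\langle a,z,w,y\rangle$ be a $4$-cut. Then $(a,z)$ is extendable, so $A_r(a,z)$ is $\kappa(X)$-connective. For $x\in T(a,z;y)\setminus A_r(a,z)$, we have $A_r(a,z)_{\prec x}=A_r(a,x)$, and $(a,x)$ is extendable too. Lemma \ref{lem:fibre} completes the proof.
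\end{proof}

\section{A description of magnitude homology}\label{sec:description}

\subsection{The comparison map}

Let $X$ be a metric space. We put
$$
F^\ell(a,b)=\bigoplus_\varphi G(\varphi_0,\varphi_1)\otimes\cdots\otimes G(\varphi_{q-1},\varphi_q),
$$
the sum being over the frames of length $\ell$ from $a$ to $b$. Its $n$th homology is the right hand side of \eqref{eq:formula}.

\begin{dfn}
We define $\Delta:C^\ell_*(a,b)\to F^\ell(a,b)$ by
$$
\Delta\langle x_0,\ldots,x_n\rangle=\sum\langle x_{i_0},\ldots,x_{i_1}\rangle\otimes\cdots\otimes\langle x_{i_{q-1}},\ldots,x_{i_q}\rangle.
$$
The sum is over all $0=i_0<\cdots<i_q=n$ such that $\langle x_{i_0},x_{i_1},\ldots,x_{i_q}\rangle$ is a frame of length $\ell$.
\end{dfn}

The condition on the length forces the factors to be straight. The $\varphi$-component of $\Delta$ is the quotient map by the subcomplex of chains which, for some $i$, do not contain $\varphi_i$ at the time it has in $\varphi$. Hence $\Delta$ is a chain map. Its components are dual to iterated products in Hepworth's magnitude cohomology \cite{H}.

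If $\ell<d(a,b)$, both complexes vanish. If $\ell=d(a,b)$, then $\Delta$ is the identity.

\subsection{The case of general metric space}

We shall bound the connectivity of the mapping cone of $\Delta$. The idea is to work from both ends of a chain. If the longest straight piece at one end gives a firm pair, it splits off as a tensor factor, and induction applies. If both ends give loose pairs, each contributes a highly connective factor.

Until Theorem \ref{thm:general}, we fix $a,b\in X$, a length $\ell>d(a,b)$ and an integer $k$ with $-1\le k\le\kappa_\ell(X)$. We abbreviate $C=C^\ell_*(a,b)$ and $F=F^\ell(a,b)$.

An entry $x_i$ of a chain in $C$ is \textit{early} if $\langle x_0,\ldots,x_i\rangle$ is straight, \textit{late} if $\langle x_i,\ldots,x_n\rangle$ is straight, and \textit{middle} if it is both. These properties depend only on the point and its time, so they are unchanged in a face. The early entries form an initial segment which contains $x_1$ but not $x_n$, and symmetrically for the late entries.

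Let $C'\subset C$ be the subcomplex spanned by the chains without middle entries. Let $F'\subset F$ be the sum over the frames with $q\ge3$. Then $\Delta(C')\subset F'$. We use the poset $M$ from \S1, noting that $T_m=T(a,m;b)$ and $T'_m=T(b,m;a)$. For posets $T,T'$ and $j\ge1$, let $D_j(T,T')$ be the tensor product of their augmented chain complexes, shifted up by $j+3$. It is $(2k+j+3)$-connective if $T$ and $T'$ are $k$-connective.

\begin{lem}\label{lem:middle}
\begin{itemize}
\item[(a)] If $C/C'$ is filtered by the number of middle entries, then the $j$th quotient is $\bigoplus_{m_1\prec\cdots\prec m_j}D_j(T_{m_1},T'_{m_j})$.
\item[(b)] The cone of $\Delta:C/C'\to F/F'$ is $(2k+5)$-connective.
\end{itemize}
\end{lem}

\begin{proof}
(a) The middle entries of a chain are consecutive, and form a simplex $m_1\prec\cdots\prec m_j$ of $M$. The chains with exactly these middle entries are
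$$
\langle a,\sigma,m_1,\ldots,m_j,\sigma',b\rangle,
$$
where $\sigma$ is a simplex of $T_{m_1}$ and $\sigma'$ is a simplex of $T'_{m_j}$ written backwards. Either simplex may be empty. On the quotient, the differential deletes precisely the vertices of $\sigma$ and $\sigma'$.

(b) The complex $F/F'=\bigoplus_{m\in M}G(a,m)\otimes G(m,b)$ has a basis consisting of the chains with one marked middle entry, which the differential never deletes. The map $\Delta$ is the sum over all markings. Filter both sides by the number of middle entries. On a summand $D=D_j(T_{m_1},T'_{m_j})$, the induced map is the diagonal $D\to D^{\oplus j}$, whose cone is quasi-isomorphic to $D^{\oplus(j-1)}$. This vanishes for $j=1$. For $j\ge2$, the chain $\langle a,m_1,m_j,b\rangle$ and its reverse are $4$-cuts of length $\ell$. So $D$ is $(2k+5)$-connective.
\end{proof}

We turn to $C'$. For a chain in $C'$, let $z$ be the last early entry and $y$ the entry after it. Let $s$ be the first late entry and $y'$ the entry before it. As there is no middle entry, $z$ comes strictly before $s$.

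Let $N^-\subset C'$ be spanned by the chains for which $(a,z)$ is loose, and $N^+\subset C'$ by those for which $(b,s)$ is loose. Similarly, let $K^-\subset F'$ be the sum over the frames for which $(a,\varphi_1)$ is loose, and $K^+\subset F'$ the sum over those for which $(b,\varphi_{q-1})$ is loose.

\begin{lem}\label{lem:firm_ends}
The groups $N^\pm$ are subcomplexes, and $\Delta(N^\pm)\subset K^\pm$. Suppose that the cone of $\Delta$ is $n$-connective for all endpoints and all positive lengths less than $\ell$. Then the cones of $C'/N^\pm\to F'/K^\pm$ are $(n+1)$-connective, and the cone of
$$
C'/(N^-+N^+)\to F'/(K^-+K^+)
$$
is $(n+2)$-connective.
\end{lem}

\begin{proof}
We make two observations about a chain $\gamma\in C'$. Their mirror images hold as well.
\begin{itemize}
\item[(i)] A face of $\gamma$ obtained by deleting $z$ lies in $N^-$. Indeed, let $x$ be the entry before $z$, so that $x<z<y$. As $y$ is not early, $x$ is not the initial entry and $\langle a,x,z,y\rangle$ is a $4$-cut. The last early entry of the face is $x$.
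\item[(ii)] A term of $\Delta\gamma$ whose first cut is not at $z$ lies in $K^-$. Indeed, $\varphi_1$ is early and $\varphi_2$ is not. So $z$ occurs strictly between them in $\gamma$, and $\langle a,\varphi_1,z,\varphi_2\rangle$ is a $4$-cut.
\end{itemize}
These prove the first assertion.

Now cut the chains outside $N^-$ at $z$. By (i), we obtain an isomorphism of complexes
$$
C'/N^-\cong\bigoplus_zG(a,z)\otimes C^{\ell-d(a,z)}_*(z,b)_a.
$$
Here $z$ runs over the points such that $(a,z)$ is firm and $\ell-d(a,z)>d(z,b)$. The subscript $a$ selects the chains $\langle z,x,\ldots\rangle$ for which $\langle a,z,x\rangle$ is a corner. In the same way,
$$
F'/K^-\cong\bigoplus_zG(a,z)\otimes F^{\ell-d(a,z)}(z,b)_a,
$$
where the subscript imposes the same condition on frames. By Lemma \ref{lem:loose}(b), both this condition and its negation are preserved by $\partial$ and by $\Delta$. So the map between the selected complexes is a direct summand of the comparison map for $z$, $b$ and the length $\ell-d(a,z)$. By (ii), the map $C'/N^-\to F'/K^-$ is $\bigoplus_z1\otimes\Delta$. Since $G(a,z)$ is $1$-connective, its cone is $(n+1)$-connective. The case of $N^+$ is symmetric.

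For the last quotient, cut at both $z$ and $s$. The same reasoning identifies the map with the direct sum of the maps $1\otimes\Delta\otimes1$ on
$$
G(a,z)\otimes C^{\ell'}_*(z,s)_{a,b}\otimes G(s,b).
$$
Here $(a,z)$ and $(b,s)$ are firm, $\ell'=\ell-d(a,z)-d(s,b)>0$, and the corner condition is imposed at both ends. The middle map is again a direct summand of a comparison map, and there are now two $1$-connective factors.
\end{proof}

\begin{lem}\label{lem:loose_ends}
The complexes $N^-\cap N^+$ and $K^-\cap K^+$ are $(2k+5)$-connective. If $X$ is geodesic, then $C'$ is $5$-connective.
\end{lem}

\begin{proof}
Each summand of $K^-\cap K^+$ has at least three tensor factors. The first and the last are $(k+2)$-connective by Lemma \ref{lem:loose}(a), and the others are $1$-connective. This settles $K^-\cap K^+$.

Consider a chain in $C'$. Call an entry $x$ other than the two ends \textit{free} if either $x$ is early and the part of the chain from $x$ to $y$ is not straight, or $x$ is late and the part from $y'$ to $x$ is not straight. The interior entries which are not free form a consecutive block $\langle z_1,\ldots,s_1\rangle$, which we call the \textit{core}. It contains $z$ and $s$, and therefore also $y$ and $y'$. In particular it has $j\ge2$ entries.

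In a face, the first entry which is not early is $y$ or a later entry, and symmetrically for $y'$. Thus a free entry which is not deleted remains free. It follows that deleting an entry of the core lowers $j$, while deleting a free entry leaves the core unchanged. So $j$ defines a filtration of $C'$. The chains with a given core are
$$
\langle a,\sigma,z_1,\ldots,s_1,\sigma',b\rangle,
$$
where $\sigma$ and $\sigma'$ are possibly empty simplices of $T(a,z_1;y)$ and $T(b,s_1;y')$. Hence the $j$th quotient is the direct sum, over the cores with $j$ entries, of
$$
D_j\big(T(a,z_1;y),T(b,s_1;y')\big).
$$
If $X$ is geodesic, these complexes are $5$-connective by Lemma \ref{lem:kappa}.

Whether a chain belongs to $N^-\cap N^+$ depends only on its core. If it does, then $(a,z_1)$ is loose, because either $z_1=z$ or $\langle a,z_1,z,y\rangle$ is a $4$-cut. Likewise $(b,s_1)$ is loose. By Lemma \ref{lem:loose}(a), the corresponding summand is $(2k+5)$-connective.
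\end{proof}

\begin{thm}\label{thm:general}
Let $X$ be any metric space, $a,b\in X$ and $\ell>0$. Then
$$
\Delta_*:H^\ell_n(a,b)\to H_n(F^\ell(a,b))
$$
is bijective for $n\le2\kappa_\ell(X)+3$, and surjective for $n=2\kappa_\ell(X)+4$.
\end{thm}

\begin{proof}
Fix an integer $k$ with $-1\le k\le\kappa_\ell(X)$. We show by induction on $n\le2k+5$ that the cone of $\Delta$ is $n$-connective for all endpoints and all positive lengths $\ell'\le\ell$. This is clear for $n=1$.

Assume it for some $n\le2k+4$. Since $k\le\kappa_{\ell'}(X)$, the lemmas above apply to any $a,b,\ell'$ with $d(a,b)<\ell'\le\ell$, and the remaining cases are trivial. Consider the exact sequence
$$
0\to C'/(N^-\cap N^+)\to C'/N^-\oplus C'/N^+\to C'/(N^-+N^+)\to0
$$
and its analogue for $F'$. By Lemma \ref{lem:firm_ends}, the cone of $\Delta$ on $C'/(N^-\cap N^+)$ is $(n+1)$-connective. The cones on $N^-\cap N^+$ and on $C/C'$ are $(2k+5)$-connective by Lemmas \ref{lem:loose_ends} and \ref{lem:middle}. These three complexes are the quotients of a filtration of the cone of $\Delta:C\to F$, which is therefore $(n+1)$-connective.
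\end{proof}

If $X$ has no $4$-cut of length at most $\ell$, then $\kappa_\ell(X)=\infty$. This is the situation of \cite{KY}.

\subsection{The case of geodesic metric space}

\begin{thm}\label{thm:geodesic}
For a geodesic space $X$, the map $\Delta$ induces the isomorphism \eqref{eq:formula} for all $n\le2\kappa(X)+3$. If $\kappa(X)=\infty$, the sum in \eqref{eq:formula} may equally be taken over all chains $\varphi$ of length $\ell$ from $a$ to $b$.
\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:general} and Lemma \ref{lem:kappa}. A chain which is not a frame has an extendable step $(\varphi_{i-1},\varphi_i)$. If $\kappa(X)=\infty$, then $A(\varphi_{i-1},\varphi_i)$ is acyclic, so that such a chain contributes nothing.
\end{proof}

\begin{cor}[Gomi \cite{G}]\label{cor:gomi}
Let $X$ be a geodesic space satisfying the non-branching assumption, and select one geodesic for each ordered pair of distinct points. Then $H^\ell_n(X)=0$ for odd $n$. The group $H^\ell_{2q}(X)$ is free on the sequences of $q$ consecutive geodesics of positive lengths with total length $\ell$, none of which is a selected one.
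\end{cor}

\begin{proof}
Let $a<x<y$. Two geodesics from $a$ to $x$, continued by the same geodesic from $x$ to $y$, meet at $x$ and so are equal. Hence $A_r(a,x)$ is totally ordered, and $\kappa(X)=\infty$. For any $a\ne b$, the complex $A(a,b)$ is a disjoint union of simplices, one for each geodesic from $a$ to $b$. So the reduced homology of a join of $q$ such complexes is the tensor product of their groups $\rH_0$, placed in degree $q-1$.
\end{proof}

\begin{thm}\label{thm:fourth}
For a geodesic space and $\ell>d(a,b)$, there is an exact sequence \eqref{eq:fourth}.
\end{thm}

\begin{proof}
Lemma \ref{lem:loose_ends} gives $H^\ell_4(a,b)\cong H_4(C/C')$. The posets $T_m$ and $T'_m$ are non-empty. Hence the $j$th quotient in Lemma \ref{lem:middle}(a) is $(j+3)$-connective, and its homology in degree $j+3$ is $\bigoplus\rH_0(T_{m_1})\otimes\rH_0(T'_{m_j})$. So $H_4(C/C')$ is the cokernel of the connecting map from $H_5$ of the second quotient to $H_4$ of the first. This map deletes one or the other of the two middle entries, with opposite signs.
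\end{proof}

\section{Examples with branching geodesics}\label{sec:examples}

\subsection{A criterion for contractibility}

Recall that two order-preserving maps $f,f'$ between posets are homotopic if $f\preceq f'$ pointwise \cite{Qu}. Also, a non-empty poset is contractible if the inclusion of each finite subposet is null-homotopic.

\begin{lem}\label{lem:contract}
Let $a\ne x$, and let $Q\subset A(a,x)$ be a lower set. Suppose that for each $v\in Q\cup\{x\}$ we have a geodesic $g_v$ from $a$ to $v$, such that:
\begin{itemize}
\item[(i)] $g_x(t)\in Q$ for small $t>0$;
\item[(ii)] if $v,w\in Q\cup\{x\}$ satisfy $a<v<w$ and if $0<t<d(a,w)$, then $a<g_v(s)<g_w(t)$ for some $s>0$, and hence for all smaller $s>0$.
\end{itemize}
Then $Q$ is contractible.
\end{lem}

\begin{proof}
Let $S\subset Q$ be finite. Choose a point $f(x)\in Q$ on $g_x$. Going through $S$ in order of decreasing distance from $a$, use (ii) to choose an interior point $f(v)$ of $g_v$ such that $f(v)\prec f(w)$ for all $w\in S\cup\{x\}$ with $a<v<w$. Then $f:S\to Q$ is order-preserving, and $v\succeq f(v)\preceq f(x)$ for all $v\in S$.
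\end{proof}

For $Q=A_r(a,x)$, condition (i) is automatic.

\subsection{Vanishing results}

A \textit{conical geodesic bicombing} \cite{DL} assigns to all $x,y\in X$ a geodesic $\sigma_{xy}$ from $x$ to $y$, linearly reparametrized by $[0,1]$, such that
$$
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)d(x,x')+td(y,y').
$$
Linear segments give one on any convex subset of a normed space. Every injective metric space has one as well \cite{La}.

\begin{cor}\label{cor:vanishing}
Let $X$ be a metric space with a conical geodesic bicombing, or a bounded convex domain in $\R^N$ with its Hilbert metric. Then every $A_r(a,x)$ is contractible, and $H^\ell_n(X)=0$ for all $n$ and all $\ell>0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:geodesic}, it suffices to check (ii) in Lemma \ref{lem:contract}. Let $a<v<w$. In the first case we use the geodesics of the bicombing. They satisfy
$$
d(a,\sigma_{av}(t))+d(\sigma_{av}(t),\sigma_{aw}(t))\le td(a,v)+td(v,w)=d(a,\sigma_{aw}(t)),
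$$
as required.

In the second case, regard points as rays in the open cone over $X\times\{1\}\subset\R^{N+1}$. Let $\le$ be the order defined by the closed cone, and put $\mu(y/x)=\min\{\lambda\mid y\le\lambda x\}$. Up to a constant factor, $d(x,y)=\log\mu(y/x)+\log\mu(x/y)$. Linear segments are geodesics, and we use them as $g_v$. Since $\mu$ is submultiplicative, the equality $d(a,w)=d(a,v)+d(v,w)$ is equivalent to the two equalities
$$
\mu(w/a)=\mu(w/v)\mu(v/a),\qquad\mu(a/w)=\mu(a/v)\mu(v/w).
$$
For the first one, scale $v$ and $w$ so that $\mu(v/a)=\mu(w/a)=1$. It then says that $w\le v\le a$. For $0<s\le t<1$, the vectors $v'=(1-s)a+sv$ and $w'=(1-t)a+tw$ again satisfy $\mu(v'/a)=\mu(w'/a)=1$ and $w'\le v'\le a$. So the first equality holds for $a,v',w'$ whenever $w'$ is a given interior point of $g_w$ and $v'$ is a point of $g_v$ close enough to $a$. The second equality is treated in the same way, with the order reversed.
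\end{proof}

\subsection{Unitary groups}

The length metric of the operator norm on $U(N)$ is
$$
d(u,v)=\max_{|\xi|=1}\angle(u\xi,v\xi),
$$
where $\angle$ is the round distance on the unit sphere of $\mathbb{C}^N$. Equivalently, $d(u,v)$ is the largest absolute value of the argument of an eigenvalue of $u^{-1}v$. The diameter is $\pi$. For $N\ge2$ the non-branching assumption fails, as one sees already on the diagonal matrices.

\begin{cor}\label{cor:unitary}
We have $\kappa(U(N))=\infty$. The group $H^\ell_n(U(N))$ vanishes unless $(n,\ell)=(2q,q\pi)$ for an integer $q$. In that case it is free on the tuples $(u_0,\ldots,u_q;V_1,\ldots,V_q)$, where $u_i\in U(N)$ and $V_i$ is a non-zero linear subspace of $\Ker(u_{i-1}+u_i)$.
\end{cor}

\begin{proof}
By invariance, we need only study $A(1,w)$ for $w\ne1$. By a \textit{logarithm} of $w$ we mean a Hermitian matrix $B$ with $e^{iB}=w$ and $\|B\|=d(1,w)$. It defines a geodesic $g_B(t)=e^{itB/\|B\|}$. Let $E_B$ be the sum of the eigenspaces of $B$ for $\pm\|B\|$. Say that $v\in A(1,w)$ \textit{follows} $B$ if $v$ agrees with $g_B(d(1,v))$ on $E_B$.

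We claim that each $v\in A(1,w)$ follows exactly one logarithm. Put $t=d(1,v)$. If $d(1,w)<\pi$, the logarithm $B$ is unique. For a unit eigenvector $\xi\in E_B$ of $B$, the point $v\xi$ must lie on the unique shortest arc from $\xi$ to $w\xi$, at distance $t$ from $\xi$. So $v$ follows $B$.

If $d(1,w)=\pi$, the logarithms correspond, through their $\pi$-eigenspaces, to the subspaces of $E=\Ker(w+1)$. For a unit vector $\xi\in E$, we must have $\angle(\xi,v\xi)=t$ and $\angle(v\xi,w\xi)=\pi-t$. Thus $\xi$ minimizes the Hermitian forms of $v+v^{-1}$ and $v^{-1}w+w^{-1}v$ on the unit sphere, and
$$
(v+v^{-1})\xi=2\cos t\cdot\xi,\qquad(v^{-1}w+w^{-1}v)\xi=-2\cos t\cdot\xi.
$$
Adding these equations gives $v\xi\in E$. So $v$ preserves $E$, and its eigenvalues there belong to $\{e^{it},e^{-it}\}$. This proves the claim.

Let $A_B\subset A(1,w)$ consist of the points following $B$. If $v'\in A_B$ has the logarithm $B'$, then $E_B\subset E_{B'}$, and $g_{B'}$ agrees with $g_B$ on $E_B$. Any $v\prec v'$ follows $B'$, and hence follows $B$. Therefore the complex $A(1,w)$ is the disjoint union of the $A_B$.

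We apply Lemma \ref{lem:contract} to $A_B\cap A_r(1,w)$, taking $g_w=g_B$ and, for the other points, the geodesics of their unique logarithms. To check (ii), suppose that $v$ follows a logarithm $B'$. Then $g_v(s)$ and $g_{B'}(t)$ preserve $E_{B'}$ and its orthogonal complement. For $s<t$, their distance is $t-s$ on $E_{B'}$, and at most $s+ct$ on the complement, where $c<1$ depends only on $B'$. So their distance is $t-s$ for small $s$, as required.

Consequently $A_r(1,w)$ is contractible if $d(1,w)<\pi$, which covers all extendable pairs. If $d(1,w)=\pi$, then $A(1,w)$ has one contractible component for each subspace of $\Ker(w+1)$. Taking the zero subspace as the base point, we get the result from Theorem \ref{thm:geodesic}.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

We first turn a $k$-dimensional homology class of a complex $A_r$ into a magnitude homology class of degree $2k+4$ which \eqref{eq:formula} misses. We then construct the spaces to which this is applied.

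\subsection{A cycle associated to branching}

We need a uniquely geodesic space with a $4$-cut. The following is an explicit variant of an example of Jubin \cite{J}.

\begin{lem}\label{lem:Z}
Let $Z$ be the half-plane $v\ge0$, with the distance restricted from the Riemannian metric $du^2/(1+v^2)+dv^2$ on $\R^2$. Then $Z$ is proper and uniquely geodesic. The unit speed path $g(u)=(u,0)$ is a geodesic precisely on the intervals of length at most $\pi$.
\end{lem}

\begin{proof}
The Riemannian metric is complete, and the folding $v\mapsto|v|$ preserves lengths. So $Z$ is proper and geodesic, and its geodesics are Riemannian geodesics. The quantity $\dot u/(1+v^2)$ is constant along them. Hence a geodesic is either vertical or, up to reversal, has a parameter $\theta\in[0,\Theta]$ for which
$$
u'=1+v^2,\qquad v''=-v.
$$
In the latter case its length is $\Theta\sqrt{1+\alpha^2}$, where $\alpha$ is the amplitude of $v$. Let the endpoints be $(u_0,v_0)$ and $(u_1,v_1)$ with $u_0<u_1$. If $(v_0,v_1)\ne(0,0)$, then $v\ge0$ forces $\Theta<\pi$, and
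$$
u_1-u_0=\Theta\int_0^1\left(1+\Big(\frac{v_0\sin((1-s)\Theta)+v_1\sin(s\Theta)}{\sin\Theta}\Big)^2\right)ds.
$$
As $\theta\cot\theta$ decreases on $(0,\pi)$, the ratio $\sin(s\Theta)/\sin\Theta$ is non-decreasing in $\Theta$. So the right hand side is strictly increasing, and the geodesic is unique.

If $v_0=v_1=0$, the only competitor of the boundary segment is an arch with $\Theta=\pi$ and $u_1-u_0=\pi(1+\alpha^2/2)$, where $\alpha>0$. It exists exactly when $u_1-u_0>\pi$, and it is then strictly shorter than the segment.
\end{proof}

\begin{prop}\label{prop:detect}
Let $Y$ be a proper geodesic space, $p,p'\in Y$ points with $d(p,p')\ge1$, and $k\ge0$. Suppose that the map
$$
\rH_k(A_{1/2}(p,p');\Q)\to\rH_k(A_1(p,p');\Q)
$$
is non-zero. Then there are a proper geodesic space $X$, points $a,b\in X$ and $\ell>0$ with the following properties.
\begin{itemize}
\item[(a)] For an extendable pair in $X$, each complex $A_r$ is contractible or isomorphic to some $A_{r'}(x,y)$ in $Y$, where $(x,y)$ is extendable or $y=p'$.
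\item[(b)] If all the complexes $A(x,y)$ of $Y$ are contractible, so are those of $X$.
\item[(c)] The complex $F^\ell(a,b)$ is acyclic, whereas $H^\ell_{2k+4}(a,b)\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
Take two copies $Y_\pm$ of $Y$, and form a geodesic space $W$ by joining $p'_-$ to $p'_+$ with a segment of length $1$. Put $L=d(p_-,p_+)\ge3$. Rescale $Z$ so that its boundary path $g$, taken with unit speed, is a geodesic precisely on the intervals of length at most $L-1$. Let $X=W\times Z$ with the metric $\sqrt{d_W^2+d_Z^2}$, and put
$$
a=(p_-,g(0)),\qquad b=(p_+,g(L)),\qquad\ell=\sqrt2L.
$$

The geodesics of $X$ are the paths whose two coordinates are geodesics traversed at constant speeds \cite[I.5.3]{BH}. As $Z$ is uniquely geodesic, the poset $A((x,z),(y,z'))$ is totally ordered if $x=y$. Otherwise it projects isomorphically to $A(x,y)$, with $A_r$ corresponding to some $A_{r'}$. In this case, if the pair in $X$ is extendable, then so is $(x,y)$.

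If $x,y$ lie in the same copy of $Y$, then $A(x,y)$ is the same in $W$ as in $Y$. If moreover $(x,y)$ is extendable in $W$, then it is extendable in $Y$ or $y=p'$. If $x,y$ do not lie in a common copy, all geodesics between them share an interior point, and $A(x,y)$ is a cone. In that case $A_r(x,y)$ is either a cone or of the form $A_r(x,p'_\pm)$ with $x\in Y_\pm$. This proves (a) and (b). Every frame from $a$ to $b$ has a step at which the first coordinate leaves $Y_-$, so $F^\ell(a,b)$ is acyclic.

It remains to find a homology class. Let $P=A(p_-,p_+)\subset W$ and $t(x)=d(p_-,x)$. We embed $P\cup\{p_\pm\}$ in $X$ by $x\mapsto(x,g(t(x)))$. Take $x\prec y$ in this poset. If $t(y)-t(x)\le L-1$, then their distance in $X$ is $\sqrt2(t(y)-t(x))$, and the points between them in $X$ are exactly the points between them in $P$. If $t(y)-t(x)>L-1$, then their distance in $X$ is less than $\sqrt2(t(y)-t(x))$.

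Divide $P$ into $P_-=\{t<1\}$, $P_0=\{1\le t\le L-1\}$ and $P_+=\{t>L-1\}$. The parts $P_\pm$ are copies of $A_1(p,p')$, with the order reversed on $P_+$. By hypothesis there are an integral reduced $k$-cycle $\zeta$ in $A_{1/2}(p,p')$ and a rational $k$-cocycle $c$ on $A_1(p,p')$ with $c(\zeta)=1$. Choose $m\in P_0$, and define by multilinearity
$$
\xi=\langle a,\zeta_-,m,\zeta_+,b\rangle\in C^\ell_{2k+4}(a,b).
$$
Here $\zeta_\pm$ is the copy of $\zeta$ in $P_\pm$, and the simplices of $\zeta_+$ are written backwards. In each term, the values of $t$ at the two neighbours of $m$ differ by more than $L-1$. So $\partial$ does not delete $m$, and $\xi$ is a cycle.

Define a homomorphism $\nu:C^\ell_{2k+4}(a,b)\to\Q$ by
$$
\nu\langle a,x_0,\ldots,x_k,w,y_k,\ldots,y_0,b\rangle=c(x_0,\ldots,x_k)\,c(y_0,\ldots,y_k)
$$
on the chains which are increasing in $P$ and have $x_i\in P_-$, $w\in P_0$ and $y_i\in P_+$. Let $\nu$ vanish on all other chains. Suppose that a chain $\gamma$ has a face of the displayed form. Each step of this face raises $t$ by at most $L-1$, so $\gamma$ is also increasing in $P$. If the additional entry is in $P_\pm$, then $\nu(\partial\gamma)=0$ because $c$ is a cocycle. If it is in $P_0$, exactly two faces have the displayed form, and their contributions cancel. So $\nu$ vanishes on boundaries. As $\nu(\xi)=1$, the class of $\xi$ is non-zero.
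\end{proof}

\subsection{A space with contractible intervals}

Let $O$ be a closed octant of the unit sphere $S^2$, with a vertex $p$ regarded as the north pole and opposite side $E\cong[0,\pi/2]$. Let $R=[0,\pi/2]^2$ carry the maximum metric. We form $Y_0$ by gluing $E$ isometrically to the bottom side of $R$. The two pieces keep their metrics, and $d(x,y)=\min_{e\in E}(d(x,e)+d(e,y))$ for $x\in O$ and $y\in R$. This is a compact geodesic space. Put $p'=(\pi/4,\pi/2)\in R$.

\begin{lem}\label{lem:Y0}
In $Y_0$, the complex $A(x,y)$ is contractible for all $x\ne y$. For $r\le1$, the components of $A_r(p,p')$ are initial segments of the meridians of $O$, one for each point of $E$.
\end{lem}

\begin{proof}
By symmetry in $x$ and $y$, there are four cases.

Let $x,y\in R$. No point of $O\setminus E$ is between two points of $E$. Hence $A(x,y)\subset R$, and Corollary \ref{cor:vanishing} applies.

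Let $x\in O\setminus E$ and $y\in O$. A point of $R$ between them would be weakly between two points of $E$ lying on the spherical segment from $x$ to $y$. This segment meets $E$ at most in $y$. So $A(x,y)$ is the interior of the segment.

Let $x\in O\setminus E$ with $x\ne p$, and $y\in R\setminus E$. For $e\in E$ we have $d(x,e)=\arccos(\beta\cos(e-e_x))$, where $0<\beta<1$ and $e_x$ is the longitude of $x$. This is strictly convex in $e$, because $|e-e_x|\le\pi/2$. Since $d(e,y)$ is convex in $e$, the sum has a unique minimum point. All geodesics from $x$ to $y$ pass through it, so $A(x,y)$ is a cone.

Finally, let $x=p$ and $y=(e_0,h_0)\in R\setminus E$. We have $d(p,(e,h))=\pi/2+h$. Hence
$$
Q=A(p,y)\cap R=\{(e,h)\in R\setminus\{y\}\mid|e-e_0|\le h_0-h\},
$$
where $(e,h)\preceq(e',h')$ if and only if $|e-e'|\le h'-h$. The rest of $A(p,y)$ consists of the open meridians ending in $Q\cap E$. Sending each meridian to its endpoint is an order-preserving retraction onto $Q$ which moves points upwards, and so is a homotopy equivalence. The poset $Q$ is contractible, since $v\preceq(v+y)/2\succeq(e_0,0)$ for all $v\in Q$. For $y=p'$ we have $E\subset Q$, which gives the last assertion.
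\end{proof}

\subsection{Spheres with highly connected branching}

Let $k\ge1$, and let $\psi$ be the round distance on $S^k$. Fix a finite cover of $S^k$ by open balls $B_i$ of radius $\pi/4$. Choose $0<\epsilon<1/2$ such that every set of diameter at most $\epsilon\pi$ lies in some $B_i$.

We write points of $S^{k+1}$ as $x=(t_x,\omega_x)$, with colatitude $t_x\in[0,\pi]$ and longitude $\omega_x\in S^k$. Let $p$ and $p'$ be the poles $t=0$ and $t=\pi$, and let $d_0$ be the round distance. The group $SO(k+1)$ acts on the longitude, and we put $|h|=\max_\omega\psi(\omega,h\omega)$. Let $Y_k$ be $S^{k+1}$ with the metric
$$
d(x,y)=\min_{h\in SO(k+1)}\max\{d_0(hx,y),|h|/\epsilon\}.
$$
The triangle inequality follows from $|hh'|\le|h|+|h'|$. Since $d_0/(1+\epsilon)\le d\le d_0$, the space $Y_k$ is compact.

If $x$ or $z$ is a pole, then $d(x,z)=|t_x-t_z|$. Otherwise let $\delta(\alpha)$ be the round distance between points of colatitudes $t_x$ and $t_z$ whose longitudes are at distance $\alpha$. This function is strictly increasing on $[0,\pi]$. With $\psi_{xz}=\psi(\omega_x,\omega_z)$, we get
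\begin{equation}\label{eq:distance}
d(x,z)=\min_{0\le\alpha\le\psi_{xz}}\max\{\delta(\alpha),(\psi_{xz}-\alpha)/\epsilon\}.
\end{equation}
In all cases the minimum defining $d(x,z)$ is attained by a rotation $h$ in a single plane. If $\gamma:[0,1]\to S^{k+1}$ is a shortest round path of constant speed from $x$ to $h^{-1}z$, then $s\mapsto h^s\gamma(s)$ is $d(x,z)$-Lipschitz. Hence $Y_k$ is geodesic.

Call a pair of distinct points \textit{steep} if $d(x,z)=|t_x-t_z|$. This means that one of them is a pole, or that $\psi_{xz}\le\epsilon|t_x-t_z|$. The function $t$ is $1$-Lipschitz. So, for a steep pair with $t_x<t_z$, the poset $A(x,z)$ consists of the $y$ with $t_x<t_y<t_z$ such that $(x,y)$ and $(y,z)$ are steep. Its order is
\begin{equation}\label{eq:order}
(t,\omega)\preceq(t',\omega')\iff\psi(\omega,\omega')\le\epsilon(t'-t).
\end{equation}

\begin{lem}\label{lem:nonsteep}
An extendable pair in $Y_k$ which is not steep is joined by a unique geodesic.
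\end{lem}

\begin{proof}
Let $(x,z)$ be any pair which is not steep. The two terms in \eqref{eq:distance} are then equal at the minimum. Thus $\alpha=\psi_{xz}-\epsilon d(x,z)$ lies in $(0,\pi)$, and $\delta(\alpha)=d(x,z)$.

Let $x<y<z$, and put $s=d(x,y)$ and $s'=d(y,z)$. Choose $x'=hx$ and $z'=h'z$ with
$$
|h|\le\epsilon s,\quad d_0(x',y)\le s,\qquad|h'|\le\epsilon s',\quad d_0(y,z')\le s'.
$$
Then $\psi_{x'z'}\ge\alpha$ and $d_0(x',z')\le\delta(\alpha)$, so equality holds throughout. It follows that $\omega_x,\omega_{x'},\omega_{z'},\omega_z$ lie in this order on a shortest arc, with gaps $\epsilon s$, $\alpha$, $\epsilon s'$. It also follows that $y$ lies on the round segment from $x'$ to $z'$, at distance $s$ from $x'$. As $0<\alpha<\pi$, this segment is unique, avoids the poles, and has its longitudes on the arc from $\omega_{x'}$ to $\omega_{z'}$.

We draw two conclusions. First, $\psi_{xy}\le\epsilon s+\alpha<\pi$. Second, if $\psi_{xz}<\pi$, then $s$ determines $x'$, $z'$ and $y$, so that the geodesic from $x$ to $z$ is unique.

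Now suppose that $(x,y)$ is not steep and $x<y<z$. Then $(x,z)$ is not steep either. The first conclusion gives $\psi_{xy}<\pi$, and the second applies to $(x,y)$.
\end{proof}

\begin{lem}\label{lem:steep}
If $(x,z)$ is steep and $\{x,z\}\ne\{p,p'\}$, then $A_r(x,z)$ is contractible. The complexes $A_r(p,p')$ and $A_r(p',p)$ are homotopy equivalent to $S^k$, and the inclusions for different $r$ induce isomorphisms in homology.
\end{lem}

\begin{proof}
Reflecting in the equator if necessary, we assume $t_x<t_z$.

Suppose first that $x\ne p$. We use Lemma \ref{lem:contract}. Let $g_v$ be the geodesic from $x$ to $v$ whose longitude moves at constant speed along the shortest arc. For $v=p'$, let the longitude be constant. Let $x<v<w$, and let $c\le\epsilon$ be the speed of the longitude of $g_w$. If $c=\epsilon$, then $v$ lies on $g_w$ and $g_v$ is a restriction of $g_w$. If $c<\epsilon$, the longitudes of $g_v(s)$ and $g_w(t)$ are at distance at most $\epsilon s+ct$, which is less than $\epsilon(t-s)$ for small $s$. So (ii) holds in both cases.

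For $x=p$ we use the following claim. Let $Q\subset(0,\pi)\times S^k$ be a non-empty set, ordered by \eqref{eq:order}, whose longitudes lie in the closed hemisphere centred at some $\omega_0$. If $Q$ is stable under decreasing $t$ and under moving $\omega$ along the shortest arc to $\omega_0$, then $Q$ is contractible.

To see this, let $S\subset Q$ be finite, and choose $\eta>0$ with $t\ge2\eta$ on $S$. Let $\rho$ be the radial map of the hemisphere which multiplies the distance to $\omega_0$ by a constant less than $1$. It is $1$-Lipschitz, because the sine increases on $[0,\pi/2]$. Choose the constant so that $\rho$ moves points by at most $\epsilon\eta$. Then
$$
(t,\rho^j\omega)\succeq(t-\eta,\rho^{j+1}\omega)\preceq(t,\rho^{j+1}\omega)
$$
are inequalities between order-preserving maps $S\to Q$. For large $j$ we have $(t,\rho^j\omega)\succeq(\eta,\omega_0)$ on $S$. This proves the claim.

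If $z\ne p'$, the claim applies to $A_r(p,z)$ with $\omega_0=\omega_z$. For $z=p'$, we may assume $r\le\pi$, and then $A_r(p,p')=(0,r)\times S^k$. By the choice of $\epsilon$, the subcomplexes $(0,r)\times B_i$ cover this complex. Their non-empty intersections are contractible by the claim. The non-empty intersections of the $B_i$ are convex, and so contractible as well. By the nerve theorem \cite[\S10]{Bj}, both $A_r(p,p')$ and $S^k$ are homotopy equivalent to the nerve of $\{B_i\}$. The assertion on inclusions follows by comparing the Mayer--Vietoris sequences of these covers.
\end{proof}

\begin{thm}\label{thm:sharp}
For every integer $k\ge0$, there are a proper geodesic space $X$ with $\kappa(X)=k$, points $a,b\in X$ and $\ell>0$ such that $H^\ell_{2k+4}(a,b)\ne0$, while the right hand side of \eqref{eq:formula} vanishes for all $n$. For $k=0$, all the complexes $A(x,y)$ of $X$ can be taken to be contractible.
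\end{thm}

\begin{proof}
By Lemmas \ref{lem:Y0} and \ref{lem:steep}, Proposition \ref{prop:detect} applies to $Y_k$. The resulting space satisfies $\kappa(X)\ge k$. This is automatic for $k=0$, and for $k\ge1$ it follows from part (a) of the proposition together with Lemmas \ref{lem:nonsteep} and \ref{lem:steep}. Part (c) gives the statement on homology, and then Theorem \ref{thm:geodesic} forces $\kappa(X)=k$. The last assertion follows from part (b) and Lemma \ref{lem:Y0}.
\end{proof}

\end{document}
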